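\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\mathsf{Regret}}
\newcommand{\id}{\mathrm{I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}

\title{The Cost of Perishable Data: Sharp Minimax Regret\\ for Pricing under Varying-Coefficient Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm prices $T$ products one at a time and learns only whether each one sells. The market value of a product is a linear function of $d$ features plus noise of known distribution, and the coefficients drift along an unknown path of Euclidean length at most $V$. This model is due to Javanmard (2017). We show that its minimax regret, for adversarial features, is of order
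\[
d\log\Big(1+\frac{\sqrt T}{d}\Big)+\min\Big\{(dTV^2)^{1/3},\ \sqrt{TV},\ T\Big\}
\]
for all $T$, $d$ and $V$, unless one price is optimal for every product. No logarithmic factor is hidden. The rate is attained by a deterministic, efficient policy that knows neither $T$ nor $V$ and does not need strict log-concavity of the noise. The best earlier guarantees lose logarithmic factors in both terms.

The same policy is optimal for independent features in a balanced design. There, under the weighted budget $\sum_t t\|\theta_{t+1}-\theta_t\|\le U$ of the original paper, the minimax regret is of order $d\log(1+T/d^2)+\min\{\sqrt U,T/d\}$. This closes the polynomial gap between the upper and lower bounds of that paper.
\end{abstract}

\section{Introduction}

A firm whose products are all different, such as a publisher selling ad impressions, cannot learn a demand curve for each of them. It has to learn how buyers value their features. When tastes change, old sales records become misleading. The firm must then decide how fast to discard them, and the right speed depends on changes that it cannot see.

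Javanmard \cite{J17} formalized this problem with the varying-coefficient model
\begin{equation}\label{eq:model}
v_t=\ip{x_t}{\theta_t}+z_t .
\end{equation}
Here $v_t$ is the market value of the product offered in period $t$, $x_t\in\R^d$ is its observed feature vector, $\theta_t$ is hidden, and $z_t$ is noise. The firm posts a price and sees whether it is accepted. Write $\delta_t=\|\theta_{t+1}-\theta_t\|$. The main theorem of \cite{J17} states that projected stochastic gradient descent has regret $O(\sqrt T+\sum_t\sqrt t\,\delta_t)$ against adversarial features. For independent features, the same paper proves the bound $O(d^2\log T+\sum_t t\delta_t/d)$ and a lower bound of smaller polynomial order.

Later work on pricing and on online optimization gave faster rates in terms of the path length $V=\sum_t\delta_t$; see Table~\ref{tab}. Two questions remain.
\begin{quote}
What is the order of the revenue that must be lost, as a function of $T$, $d$ and $V$ jointly? Can a firm attain it without knowing how much its market will change?
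\end{quote}
We show that the answer to the first question is
\begin{equation}\label{eq:Psi}
\Psi(T,d,V)\equiv d\log\Big(1+\frac{\sqrt T}{d}\Big)+\min\Big\{(dTV^2)^{1/3},\ \sqrt{TV},\ T\Big\},
\end{equation}
and that the answer to the second is yes.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Source & Regret for adversarial features\\
\hline
Javanmard \cite{J17} & $O(\sqrt T+\sum_t\sqrt t\,\delta_t)$\\
Xu and Wang \cite{XW21} & $O(d\log T)$, for $V=0$\\
Baby, Xu and Wang \cite{BXW23} & $\widetilde O(d^3+d^3T^{1/3}V_1^{2/3})$, with $V_1$ the $\ell_1$ path length\\
Zhang, Zhao and Sugiyama \cite{ZZS25}$^*$ & $\widetilde O(d+d\,T^{1/3}V^{2/3})$\\
Wang et al.\ \cite{W26}$^*$; Wang, Zhao and Zhou \cite{WZZ26}$^*$ & $\widetilde O(d+d^{2/3}T^{1/3}V^{2/3})$\\
Li et al.\ \cite{L26}$^*$ & $O\big(d\log^2T+\min\{(dTV^2)^{1/3}\log^{4/3}T,\sqrt{T(1+V)},T\}\big)$\\
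This paper & $\Theta(\Psi(T,d,V))$\\
\hline
\end{tabular}
\caption{Starred entries are results on exp-concave online optimization. They apply to pricing through the log-likelihood when the noise is strictly log-concave. $\widetilde O$ hides logarithmic factors.}\label{tab}
\end{table}

\subsection{Organization of the paper and main contributions}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:policy} describes a policy based on clipped Newton steps (CNS) and states that its regret is $O(\Psi)$, even if nature chooses features and parameters adaptively (Theorem~\ref{thm:upper}). Section~\ref{sec:stoch} bounds the regret of the same policy for independent features, under both the path-length budget and the weighted budget of \cite{J17} (Theorem~\ref{thm:stoch}). It then gives lower bounds that match all three upper bounds up to constants (Theorem~\ref{thm:lower}). Section~\ref{sec:nonlinear} comments on nonlinear valuations. The theorems are proved in Section~\ref{sec:thms}, the main lemmas in Section~\ref{sec:lemmas}, and two elementary lemmas in the appendices.

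\subsection{Related literature}

\noindent{\bf Feature-based dynamic pricing.}
For fixed coefficients and known noise, regret logarithmic in $T$ was obtained in \cite{JN19} for independent features and in \cite{XW21} for adversarial ones. The dependence $T^{1/3}V^{2/3}$ for drifting coefficients, up to logarithms and powers of $d$, is due to \cite{BXW23}. Other non-stationary pricing models have different rates. In \cite{KZ17,JZ26} the price sensitivity is unknown, and in \cite{FR26} the benchmark extracts the buyer's whole value.

\smallskip
\noindent{\bf Online optimization.}
For convex losses the optimal dynamic regret is $\sqrt{T(1+V)}$ \cite{ZLZ18}. Baby and Wang \cite{BW19,BW21} showed that curvature improves it to $T^{1/3}V^{2/3}$, up to logarithms. The closest work to ours is that of Li et al.\ \cite{L26}. They found the factor $d^{1/3}$ for exp-concave losses and, for $T\gtrsim d^2$, determined the three regimes of \eqref{eq:Psi} up to logarithms. Three devices that we use appear in their paper: a ceiling on the eigenvalues of the information matrix, control of drift through the square root of a potential, and hard instances that reveal one coordinate per period.

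Their learner restarts from an uninformative state and aggregates over restart times, and both operations carry logarithmic costs. We avoid these costs by forgetting only a constant fraction of the information at a time, at moments fixed by the features, and by choosing a new step size only at those moments. Our analysis uses the fact that model \eqref{eq:model} is correctly specified. We make no claim about arbitrary exp-concave losses.

\smallskip
\noindent{\bf Estimation and aggregation.}
Our basic update is the online Newton step \cite{HAK07}, driven by a residual as in GLM-tron \cite{KKKS11}. Keeping an information matrix bounded by selective forgetting is a familiar idea in recursive least squares; see \cite{GBB20}. Running a grid of step sizes follows \cite{vEK16,ZLZ18}. We combine estimates with the Prod update \cite{CMS07,GSvE14}, sleeping experts \cite{FSSW97} and a form of weight sharing \cite{HW98}. Our lower bound redraws the parameter in cycles, as in \cite{KZ17,J17}, and bounds information by regret, in the spirit of \cite{BR12}.

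\section{Model}\label{sec:model}

In period $t$, nature selects $x_t\in\R^d$ with $\|x_t\|\le1$ and a parameter $\theta_t$ in $\Theta=\{\theta:\|\theta\|\le W\}$. These choices may be random and may depend on all earlier periods. The firm sees $x_t$, posts a price $p_t\ge0$, and observes $y_t=\mathbb I(v_t\ge p_t)\in\{0,1\}$, where $v_t$ is given by \eqref{eq:model}. Its revenue is $p_ty_t$.

Let $\cF_t$ be the $\sigma$-algebra of everything determined before $z_t$ is drawn, including $x_t$, $\theta_t$ and $p_t$. The noise $z_t$ is independent of $\cF_t$, with distribution function $F$ and density $f=F'$. The firm knows $F$ and $W>0$. We write $u_t=\ip{x_t}{\theta_t}\in[-W,W]$.

\subsection{Technical assumptions and notation}

We keep the distributional assumption of \cite{J17}. It is in force throughout.

\begin{assumption}\label{ass:F}
$F$ is strictly increasing on $\R$, and both $F$ and $1-F$ are log-concave.
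\end{assumption}

The likelihood-based bounds in Table~\ref{tab} need more, namely that $(\log F)''$ and $(\log(1-F))''$ stay away from zero on the relevant interval. This strict log-concavity fails for Laplace noise, for example. Our upper bounds do not use it.

Positive constants $c,C$ may change from line to line. They depend only on $F$ and $W$ and, in results on stochastic features, on $C_{\max}$ from Assumption~\ref{ass:x}. Let $\Dy=\{1,2,4,\dots\}$. For a positive definite matrix $A$, put $\|v\|_A^2=v^{\sf T}Av$, and let $\Pi^A_\Theta$ be the projection onto $\Theta$ in this norm.

\subsection{Benchmark policy and regret minimization}

The expected revenue of price $p$ when $u_t=u$ is $h(p;u)=p(1-F(p-u))$. A clairvoyant posts its maximizer $g(u)$. The loss from posting $p$ instead is $\Delta(p;u)=h(g(u);u)-h(p;u)$. The next lemma is proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
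The density $f$ is positive and locally Lipschitz. The maximizer $g(u)$ is unique and positive, and $g$ is nondecreasing and $1$-Lipschitz. For $u,u'\in[-W,W]$ and $p\ge0$,
\begin{equation}\label{eq:gap}
\Delta(g(u');u)\le C(u-u')^2,\qquad \Delta(p;u)\ge c\min\{1,(p-g(u))^2\}.
\end{equation}
\end{lemma}

The regret of a policy is
\[
\Reg(T)=\E\sum_{t=1}^T\Delta(p_t;u_t).
\]
The \emph{variation} on an interval $I$ of periods is the sum of $\delta_t$ over those $t$ with $t,t+1\in I$. Nature has \emph{budget $V$} if the variation on $[1,T]$ is at most $V$ almost surely.

\section{Pricing policy}\label{sec:policy}

Let $\bar p=g(W)$. Let $\kappa>0$ and $B$ be the minimum and maximum of $f$ on $[-W,\bar p+W]$. After period $t$ the firm can evaluate the residual
\[
\xi_t(u)=1-F(p_t-u)-y_t\in[-1,1]
\]
at any candidate value $u$. Put $\epsilon_t=\xi_t(u_t)$. Given $\cF_t$, this variable has mean zero and lies in an interval of length one. If $p_t\in[0,\bar p]$ and $|u|\le W$, the mean value theorem gives
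\begin{equation}\label{eq:xi}
\xi_t(u)=a\,(u-u_t)+\epsilon_t\qquad\text{for some }a\in[\kappa,B].
\end{equation}

\noindent{\bf Trackers.}
There is a tracker for each pair $s,L\in\Dy$ with $s\ge2$ and $L\le s^2$. It is active in periods $s\le t<s^2$. Put $k=\min\{d,L\}$. For a symmetric matrix $A$, let $\clip(A)$ be obtained by moving each eigenvalue to the nearest point of $[k,L]$.

The tracker keeps one matrix $H_t$, and one estimate $\hth^\rho_t$ for each \emph{multiplier} $\rho\in\Dy$ with $\rho\le s^2$. It starts from $H_s=k\id$ and $\hth_s^\rho=0$. After period $t$ it sets
\begin{gather}
M_t=H_t+x_tx_t^{\sf T},\qquad \ell_t=x_t^{\sf T}M_t^{-1}x_t,\label{eq:M}\\
\hth^\rho_{t+1}=\Pi_\Theta^{M_t}\Big(\hth^\rho_t-\frac{\rho}{\kappa}\,\xi_t\big(\ip{x_t}{\hth_t^\rho}\big)\,M_t^{-1}x_t\Big).\label{eq:step}
\end{gather}
The tracker divides its periods into consecutive \emph{blocks}, the first starting at $s$. A block ends at the first period in which the sum of $\ell_t$ over the block reaches or exceeds $3k$. The matrix is updated by
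\begin{equation}\label{eq:H}
H_{t+1}=\begin{cases}\clip(M_t/4)&\text{if a block ends at }t,\\ \clip(M_t)&\text{otherwise.}\end{cases}
\end{equation}
The matrices and blocks depend only on the features.

\smallskip
\noindent{\bf Weights.}
The policy averages the estimates of the active trackers together with a \emph{null estimate}, which equals $0$ and is always active.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf CNS (clipped Newton steps) pricing policy}

\smallskip
Set $\alpha=\min\{\kappa/8,1/(4W)\}$. Give weight $1/2$ to the null estimate and weight $1/(4sL)$ to tracker $(s,L)$. For $t=1,2,\dots$:
\begin{enumerate}
\item Each active tracker that starts a block at $t$ divides its current total weight among its estimates, in proportion to $1/\rho$.
\item Let $\hth_t$ be the weighted average of all active estimates. Post $p_t=g(\ip{x_t}{\hth_t})$ and observe $y_t$.
\item Multiply the weight of each active estimate $\theta'$ by $1+\alpha\,\xi_t(\ip{x_t}{\hth_t})\,\ip{x_t}{\hth_t-\theta'}$. Leave all other weights unchanged.
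\item Update each active tracker by \eqref{eq:M}--\eqref{eq:H}.
\end{enumerate}
\end{minipage}}
\end{center}

The factors in step 3 lie in $[1/2,3/2]$. So the weights stay positive, $\hth_t\in\Theta$, and $p_t\in[0,\bar p]$.

\subsection{Regret analysis}

\begin{theorem}\label{thm:upper}
For all $T,d\ge1$ and $V\ge0$, and every strategy of nature with budget $V$, the CNS policy satisfies
\[
\Reg(T)\le C\,\Psi(T,d,V).
\]
\end{theorem}

Let $r_t=\ip{x_t}{\hth_t-\theta_t}$ be the prediction error. By \eqref{eq:gap},
\begin{equation}\label{eq:regpe}
\Reg(T)\le C\,\E\sum_{t=1}^Tr_t^2 .
\end{equation}
All our upper bounds therefore follow from the next lemma.

\begin{lemma}[Prediction error]\label{lem:PE}
The CNS policy has the following properties.
\begin{enumerate}
\item[(i)] Let $s\in\Dy$, $s\ge2$, and let $I=\{s,\dots,s+n-1\}$ with $s+n\le s^2$. If the variation on $I$ is at most $V$ almost surely, then $\E\sum_{t\in I}r_t^2\le C\big(\Psi(n,d,V)+\log s\big)$.
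\item[(ii)] For every $T$, $\E\sum_{t\le T}r_t^2\le C\big(1+\E\sum_{t\le T}u_t^2\big)$.
\end{enumerate}
\end{lemma}

The idea behind (i) is as follows. Consider a block, and let $v$ be the variation up to its end, discounted by one half per block. On this block, multiplier $\rho$ has squared error of order $\rho k+Lv^2/\rho$. The best multiplier thus pays $k+v\sqrt{kL}$. This is linear in $v$, so the total does not depend on how nature spreads its budget over time. Moreover, the blocks are known to the firm, so selecting a multiplier for a block costs $\log(2\rho)$ rather than $\log T$.

\begin{remark}
The policy also satisfies the adversarial bound of \cite{J17}. For a fixed parameter sequence, apply Lemma~\ref{lem:PE}(i) on the intervals $[2^j,2^{j+1})$ and use $\Psi(n,d,V)\le2\sqrt n\,(1+V)$. The result is $\Reg(T)\le C(\sqrt T+\sum_t\sqrt t\,\delta_t)$.
\end{remark}

\begin{remark}
Period $t$ requires $O(\log^2t)$ eigendecompositions of $d\times d$ matrices and $O(\log^3t)$ projections. Given the eigendecomposition, a projection onto the ball reduces to a monotone equation in one variable.
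\end{remark}

\section{Stochastic features model}\label{sec:stoch}

\begin{assumption}\label{ass:x}
The sequence $(\theta_t)$ is fixed in advance. The features are drawn i.i.d., independently of the noise, from an unknown distribution on the unit ball. Their second moment matrix $\Sigma=\E[x_tx_t^{\sf T}]$ satisfies $\Sigma\preceq(C_{\max}/d)\,\id$ for a constant $C_{\max}\ge1$.
\end{assumption}

In \cite{J17} the eigenvalues of $\Sigma$ are also bounded below by a multiple of $1/d$. Our upper bounds do not need this, and our lower bounds hold with $\Sigma=\id/d$. Following \cite{J17}, we also consider a \emph{weighted budget} $U$, meaning that $\sum_{t<T}t\delta_t\le U$. Define
\begin{align*}
\Psi_{\rm iid}(T,d,V)&=d\log(1+T/d^2)+\min\{(dTV^2)^{1/3},\ T/d\},\\
\Psi_{\rm w}(T,d,U)&=d\log(1+T/d^2)+\min\{\sqrt U,\ T/d\}.
\end{align*}

\subsection{Regret bounds}

\begin{theorem}\label{thm:stoch}
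Let Assumption~\ref{ass:x} hold and let $T\ge d$. The regret of the CNS policy is at most $C\Psi_{\rm iid}(T,d,V)$ under budget $V$, and at most $C\Psi_{\rm w}(T,d,U)$ under weighted budget $U$.
\end{theorem}

For $T<d$ both rates are of order $T/d<1$, and by \eqref{eq:gap} the constant price $g(0)$ attains them.

\subsection{A lower bound on regret}

If $g$ is constant on $[-W,W]$, as it is for Laplace noise of scale at least $W$, then CNS has zero regret. For adversarial features this is the only exception to the rate $\Psi$. Let $\lambda=f/(1-F)$ be the hazard rate.

\begin{theorem}\label{thm:lower}
Let $T,d\ge1$ and $V,U\ge0$. Consider any policy, possibly randomized, that may know these numbers.
\begin{enumerate}
\item[(i)] Suppose that $g$ is not constant on $[-W,W]$. Then there are fixed sequences $(x_t)$ and $(\theta_t)$ with budget $V$ for which $\Reg(T)\ge c\,\Psi(T,d,V)$.
\item[(ii)] Suppose that the difference quotients of $\lambda$ are bounded below by a positive constant near $g(0)$. Let the features be i.i.d.\ uniform on the standard basis of $\R^d$. Then some sequence with budget $V$ gives $\Reg(T)\ge c\,\Psi_{\rm iid}(T,d,V)$, and some sequence with weighted budget $U$ gives $\Reg(T)\ge c\,\Psi_{\rm w}(T,d,U)$.
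\end{enumerate}
\end{theorem}

Since $\lambda'=-(\log(1-F))''$, strict log-concavity implies the hypothesis of (ii). In particular it holds for Gaussian and logistic noise.

To compare with \cite{J17}, fix $d$ and let $U$ be of order $T^\nu$ with $1/2\le\nu<2$. That paper places the minimax regret between $T^{(2\nu-1)/3}$ and $T^\nu$. Theorems~\ref{thm:stoch} and~\ref{thm:lower} show that it is of order $T^{\nu/2}$, so neither bound was tight.

\section{Extension to nonlinear model}\label{sec:nonlinear}

Suppose that $v_t=\psi(u_t+z_t)$ for a known, strictly increasing function $\psi$. The price $\psi(q)$ is accepted exactly when $u_t+z_t\ge q$. Assume that the optimal threshold $q=g_\psi(u)$ is bounded for $|u|\le W$. Run CNS with $q_t=g_\psi(\ip{x_t}{\hth_t})$ in place of $p_t$, and post $\psi(q_t)$. Then \eqref{eq:xi} holds with $\kappa$ and $B$ taken over the corresponding bounded interval. The proof of Lemma~\ref{lem:PE} uses no other property of the prices. Hence Theorems~\ref{thm:upper} and~\ref{thm:stoch} remain valid, with constants that also depend on $\psi$, whenever pricing for $u'$ instead of $u$ loses at most $C(u-u')^2$.

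\section{Proof of main theorems}\label{sec:thms}

Write $S(n)=d\log(1+\sqrt n/d)$. By Bernoulli's inequality,
\begin{equation}\label{eq:S}
S(n)\ge\log(1+\sqrt n)\ge\max\{\log2,\tfrac12\log n\}\qquad(n\ge1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

Abbreviate $\Psi(n)=\Psi(n,d,V)$, which is increasing in $n$. We first check that
\begin{equation}\label{eq:growth}
\Psi(n^2)\ge\tfrac43\Psi(n)\qquad(n\ge4).
\end{equation}
The minimum in \eqref{eq:Psi} grows by a factor of at least $n^{1/3}>4/3$. For the first term, put $m=\sqrt n\ge2$. It suffices to show $(1+y)^{4/3}\le1+my$ for $y\in[0,m]$, and then to take $y=m/d$. By convexity we need only check $y=m$, where $(1+m)^4\le4(1+m^2)^2\le(1+m^2)^3$.

The first period contributes at most $4W^2\le C\Psi(T)$ to the sum in \eqref{eq:regpe}. For $T\ge2$, let $s_j=2^{2^j}$, and let $J$ be the largest index with $s_J\le T$. Apply Lemma~\ref{lem:PE}(i) to $[s_j,s_{j+1})$ for $0\le j<J$, and to $[s_J,T]$. The terms $\log s_j$ are absorbed by \eqref{eq:S}. Using \eqref{eq:growth}, we get
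\[
\E\sum_{t=2}^Tr_t^2\le C\sum_{j=1}^{J}\Psi(s_j)+C\Psi(T)\le 5C\,\Psi(T).
\]
The theorem follows from \eqref{eq:regpe}.\qed

\subsection{Proof of Theorem~\ref{thm:stoch}}

Under Assumption~\ref{ass:x}, $\E u_t^2\le C_{\max}W^2/d$. So Lemma~\ref{lem:PE}(ii) gives
\begin{equation}\label{eq:null}
\E\sum_{t\le n}r_t^2\le C(1+n/d)\qquad\text{for every }n.
\end{equation}
In particular $\Reg(T)\le CT/d$. If $T\le d^2$, this is at most $Cd\log(1+T/d^2)$, and both claims follow. Assume $T>d^2$. Then $S(T)\le d\log(1+T/d^2)$, and the claim for budget $V$ follows from \eqref{eq:null} and Theorem~\ref{thm:upper}.

For the weighted budget, put $\mu=1+\log_2(T/d^2)\le C\log(1+T/d^2)$. It remains to prove $\Reg(T)\le C(d\mu+\sqrt U)$, and for this we may assume $U\ge d^2$. Take $s_0\in\Dy$ with $2d\sqrt U\le s_0<4d\sqrt U$. By \eqref{eq:null}, the periods before $s_0$ cost at most $C\sqrt U$. If $s_0\le T$, define
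\[
m_0=0,\qquad m_{j+1}=\lfloor3m_j/2\rfloor+1,\qquad s_j=2^{m_j}s_0,
\]
and let $J$ be the first index with $s_J>T$. We have $s_{j+1}\le s_j^2$, and the variation on $[s_j,s_{j+1})\cap[1,T]$ is at most $U/s_j$. By Lemma~\ref{lem:PE}(i) and \eqref{eq:S}, this interval costs at most a constant times
\[
S(s_{j+1})+\Big(\frac{d\,s_{j+1}U^2}{s_j^2}\Big)^{1/3}\le Cd\,(m_{j+1}+\log w)+2^{-m_j/6}\sqrt U,\qquad w=\frac{s_0}{d^2}\ge2 .
\]
Sum over $j<J$. The last terms add up to at most $C\sqrt U$. Since $m_{J-1}\le\mu$, we have $m_J\le3\mu$. Since $m_1=1$ and $m_{j+1}\ge3m_j/2$, we get $\sum_{j\le J}m_j\le9\mu$ and $J\le C\sqrt\mu$. The remaining terms therefore add up to at most
\[
Cd\,(\mu+\sqrt\mu\,\log w)\le Cd\,(\mu+w)\le C(d\mu+\sqrt U),
\]
where we used $\log w\le\sqrt w$ and $dw<4\sqrt U$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We place the valuations where the optimal price reacts to them. Call $u_0\in(-W,W)$ \emph{responsive} if there are a Borel set $E\subseteq[-W,W]$ and a constant $c_0>0$ such that
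\begin{equation}\label{eq:resp}
|g(u)-g(u')|\ge c_0|u-u'|\quad(u,u'\in E),\qquad |E_a|\ge c_0a\quad(0<a\le1).
\end{equation}
Here $E_a=E\cap[u_0-a,u_0+a]$, and $|E_a|$ is its Lebesgue measure.

\begin{lemma}\label{lem:resp}
Under the hypothesis of Theorem~\ref{thm:lower}(i), a responsive point exists. Under that of Theorem~\ref{thm:lower}(ii), the point $0$ is responsive.
\end{lemma}

The proof is in Appendix~\ref{app:resp}. Fix such $u_0$, $E$ and $c_0$, depending only on $F$ and $W$, with $u_0=0$ for part (ii). The next lemma is proved in Section~\ref{sec:cycle}.

\begin{lemma}[One cycle]\label{lem:cycle}
Let $k,n\ge1$ and $0<a\le1$. Draw $\vartheta_1,\dots,\vartheta_k$ uniformly from $E_a$ and $i_1,\dots,i_n$ uniformly from $\{1,\dots,k\}$, all independently. Let $u_t=\vartheta_{i_t}$. Suppose that the firm sees $i_t$ before posting $p_t$, and that its initial information is independent of these variables and of the noise. Then
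\[
\E\sum_{t=1}^n\Delta(p_t;u_t)\ge c\,k\log(1+na^2/k).
\]
\end{lemma}

\noindent{\bf Embedding a cycle.}
For part (ii), and for part (i) with $d=1$, take $k=d$, $x_t=e_{i_t}$ and $\theta=\vartheta$. For part (i) with $d\ge2$, take any $k\le d-1$. Fix $\beta\in(|u_0|/W,1)$, let $\beta'=\sqrt{1-\beta^2}$, and put
\[
x_t=\beta e_d+\beta'e_{i_t},\qquad \theta=\frac{u_0}{\beta}e_d+\frac1{\beta'}\sum_{i=1}^k(\vartheta_i-u_0)e_i .
\]
In each case $\|x_t\|=1$ and $\ip{x_t}{\theta}=\vartheta_{i_t}$. Let $a=c_1\varepsilon/\sqrt k$ with $0<\varepsilon\le1$. If the constant $c_1$ is small enough, all possible values of $\theta$ lie in $\Theta$, and any two are at distance at most $\varepsilon$.

Now use $K\le T$ independent cycles of length $n=\lfloor T/K\rfloor$, and keep the last parameter in any remaining periods. The variation is at most $(K-1)\varepsilon$. By Lemma~\ref{lem:cycle}, the regret averaged over this random instance is at least
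\begin{equation}\label{eq:cycles}
c\,Kk\log(1+n\varepsilon^2/k^2).
\end{equation}
Some realization of the parameters, and in part (i) of the features too, has at least this regret.

\smallskip
\noindent{\bf Choosing the number of cycles.}
With $K=1$ and $\varepsilon=1$, the bound is $ck\log(1+T/k^2)$. Let $m=\min\{(kTV^2)^{1/3},T/k\}$. If $m\le k$, the bound just obtained is at least $c\min\{k,T/k\}\ge cm$.

If $m>k$, take $K=\lfloor m/k\rfloor$ and $\varepsilon=\min\{1,V/K\}$. Then $K\le T/k^2$ and $K^3\le TV^2/k^2$, so $\varepsilon^2\ge k^2K/T$. As $n\ge T/(2K)$, we have $n\varepsilon^2/k^2\ge1/2$, and \eqref{eq:cycles} is at least $cm$. Taking the larger of the two bounds, we find an instance with budget $V$ and
\begin{equation}\label{eq:lowk}
\Reg(T)\ge c\,\Psi_{\rm iid}(T,k,V).
\end{equation}

\noindent{\bf Part (i).}
Inequality \eqref{eq:lowk} is available for every $k\le d'=\max\{1,d-1\}$, and $d'\ge d/2$. First take $k=\min\{d',\lfloor\sqrt T\rfloor\}$. Then
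\[
k\log(1+T/k^2)\ge k\log(1+\sqrt T/k)\ge cS(T).
\]
For the last step, use $d/2\le k\le d$ if $d\le\sqrt T$, and $S(T)\le\sqrt T\le2k$ otherwise.

Next, for $V>0$, take $k=\min\{d',\lceil\sqrt{T/V}\rceil\}$. If $V\ge T$, then $k=1$ and $m=T$. If $V<T$, then $T/k\ge\sqrt{TV}/2$ and $(kTV^2)^{1/3}\ge\min\{(d'TV^2)^{1/3},\sqrt{TV}\}$. So each of the two terms of $\Psi$ is a lower bound up to a constant, and hence so is their sum.

\smallskip
\noindent{\bf Part (ii).}
The first claim is \eqref{eq:lowk} with $k=d$. Its case $V=0$ gives the first term of $\Psi_{\rm w}$. That term is at least $(\log2)/d$, which settles the case $d\sqrt U<1$.

Otherwise apply \eqref{eq:lowk} with horizon $T'=\min\{T,\lfloor d\sqrt U\rfloor\}$ and budget $U/T'$, and freeze the parameter after period $T'$. This respects the weighted budget. The regret is at least
\[
c\min\{(dU^2/T')^{1/3},\,T'/d\}\ge\tfrac c2\min\{\sqrt U,\,T/d\},
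\]
which gives the second term.\qed

\section{Proof of main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:PE}}

Fix $I$ as in part (i) and a tracker $(s,L)$. We choose $L$ at the end. Let $I_b$ be the intersection of the tracker's $b$-th block with $I$, and let $N$ be the number of nonempty sets $I_b$. Put $r_t^\rho=\ip{x_t}{\hth_t^\rho-\theta_t}$. We always have $k\id\preceq H_t\preceq L\id$. Since $\ell_t<1\le k$, we also have
\begin{equation}\label{eq:lev}
\sum_{t\in I_b}\ell_t\le4k .
\end{equation}
We count the blocks, control the noise, find a good multiplier for each block, and then compare the policy with these multipliers.

\begin{lemma}[Number of blocks]\label{lem:blocks}
For every feature sequence, $N\le N_0\equiv n/(kL)+\log(eL/k)$.
\end{lemma}

\begin{proof}
Since $\det H_t/\det M_t=1-\ell_t$, we have $\ell_t\le\log\det M_t-\log\det H_t$. All eigenvalues of $M_t$ are at least $k$. By interlacing, at most one exceeds $L$, and that one is at most $L+1$. Hence
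\[
\log\det M_t-\log\det\clip(M_t)\le\log(1+1/L)\le1/L .
\]
We also have
\[
\log\det\clip(M_t)-\log\det\clip(M_t/4)\le k\log4,\qquad \log\det H_t-\log\det H_s\le k\log(L/k).
\]
For $k=d$ these hold eigenvalue by eigenvalue. For $k<d$ we have $k=L$, and both left sides vanish. Summing over the first $N-1$ blocks, which are complete, gives
\[
3k(N-1)\le n/L+(N-1)k\log4+k\log(L/k).
\]
The claim follows because $3-\log4>1$.
\end{proof}

For $b\ge1$, define
\[
Z_{b,\rho}=\max_{t\ge0}\Big\{\frac2\kappa\Big|\sum_{\tau\in I_b,\,\tau\le t}\epsilon_\tau r_\tau^\rho\Big|-\frac12\sum_{\tau\in I_b,\,\tau\le t}(r_\tau^\rho)^2\Big\},\qquad Z_b=\sum_\rho(Z_{b,\rho}-\rho)_+ .
\]
Empty sums are zero. Thus $0\le Z_{b,\rho}\le\rho+Z_b$ for all multipliers at once.

\begin{lemma}[Noise]\label{lem:noise}
$\E Z_b\le C$ for every $b\ge1$.
\end{lemma}

\begin{proof}
Both $r_\tau^\rho$ and the event $\{\tau\in I_b\}$ are $\cF_\tau$-measurable. By Hoeffding's lemma, for either sign,
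\[
\exp\Big(\sum_{\tau\in I_b,\,\tau\le t}\Big[\pm2\kappa\,\epsilon_\tau r_\tau^\rho-\frac{\kappa^2}2(r_\tau^\rho)^2\Big]\Big)
\]
is a nonnegative supermartingale with respect to $(\cF_{t+1})_{t\ge0}$, with initial value one. The maximal inequality gives $\mathbb P(Z_{b,\rho}\ge z)\le2e^{-\kappa^2z}$. Therefore $\E Z_b\le2\kappa^{-2}\sum_{\rho\in\Dy}e^{-\kappa^2\rho}$.
\end{proof}

\begin{lemma}[Choice of multipliers]\label{lem:mult}
On every sample path with variation at most $V$ on $I$, there are multipliers $\rho_1,\dots,\rho_N$ such that
\[
\sum_{b=1}^N\Big(\rho_b+\sum_{t\in I_b}(r_t^{\rho_b})^2+\Big|\sum_{t\in I_b}\epsilon_tr_t^{\rho_b}\Big|\Big)\le C\Big(Nk+V\sqrt{kL}+\sum_{b=1}^NZ_b\Big).
\]
\end{lemma}

\begin{proof}
Fix $\rho$ for now, and put $\phi_t=\|\hth_t^\rho-\theta_t\|_{H_t}$ and $\tphi_t=\|\hth^\rho_{t+1}-\theta_t\|_{M_t}$.

\smallskip
\emph{One period.} The projection in \eqref{eq:step} does not increase the $M_t$-distance to $\theta_t$. Expand the square, and use \eqref{eq:xi}, $|\xi_t|\le1$ and $\rho\ge1$:
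\begin{align}
\tphi_t^2&\le\phi_t^2+(r_t^\rho)^2-\frac{2\rho}\kappa\big(\kappa(r_t^\rho)^2+\epsilon_tr_t^\rho\big)+\frac{\rho^2}{\kappa^2}\ell_t\notag\\
&\le\phi_t^2-\rho\,(r_t^\rho)^2-\frac{2\rho}\kappa\epsilon_tr_t^\rho+\frac{\rho^2}{\kappa^2}\ell_t .\label{eq:one}
\end{align}
If no block ends at $t$, then $H_{t+1}\preceq M_t$ and $H_{t+1}\preceq L\id$. The triangle inequality gives $\phi_{t+1}\le\tphi_t+\sqrt L\,\delta_t$, and therefore
\begin{equation}\label{eq:drift}
\phi_{t+1}^2\le\tphi_t^2+2\sqrt L\,\delta_t\,\phi_{t+1}.
\end{equation}
(This is trivial if $\phi_{t+1}\le\tphi_t$; otherwise factor the difference of squares.) If a block ends at $t$, then $H_{t+1}\preceq M_t/4+k\id$, so
\begin{equation}\label{eq:forget}
\phi_{t+1}\le\tfrac12\tphi_t+2W\sqrt k+\sqrt L\,\delta_t .
\end{equation}

\emph{One block.} Let $t_b$ be the first period of $I_b$. Let $V_b$ be the sum of $\delta_t$ over $t\in I_b$ with $t+1\in I$, so that $\sum_bV_b\le V$. Put
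\[
\phi_*=\max_{t\in I_b}\phi_t,\qquad A_b=\Big(\phi_{t_b}^2+\frac{4k\rho^2}{\kappa^2}+\rho(\rho+Z_b)\Big)^{1/2},\qquad Y_b=A_b+2\sqrt L\,V_b .
\]
Add up \eqref{eq:one} and \eqref{eq:drift} from $t_b$ onward, and use \eqref{eq:lev} and $Z_{b,\rho}\le\rho+Z_b$. For every $t\in I_b$ we obtain
\begin{equation}\label{eq:block}
\max\Big\{\phi_t^2,\ \ \tphi_t^2+\frac\rho2\sum_{\tau=t_b}^t(r_\tau^\rho)^2\Big\}\le A_b^2+2\sqrt L\,V_b\,\phi_* .
\end{equation}
In particular $\phi_*^2\le A_b^2+2\sqrt LV_b\phi_*$, which forces $\phi_*\le Y_b$. The right side of \eqref{eq:block} is then at most $Y_b^2$. Hence
\begin{equation}\label{eq:Y}
\max_{t\in I_b}\tphi_t\le Y_b,\qquad\sum_{t\in I_b}(r_t^\rho)^2\le2Y_b^2/\rho .
\end{equation}

\emph{Successive blocks.} Define
\[
D_b=\sqrt L\,V_b+Z_b/\sqrt k,\qquad\bar D_b=\sum_{j=1}^b2^{j-b}D_j .
\]
These quantities do not depend on $\rho$. Since $\sqrt{\rho Z_b}\le\rho\sqrt k+Z_b/\sqrt k$, we have $Y_b\le\phi_{t_b}+C\rho\sqrt k+2D_b$. Now use $\phi_{t_1}\le W\sqrt k$ for the first block, and \eqref{eq:forget} and \eqref{eq:Y} for the others. With $Y_0=D_0=0$, this gives
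\[
Y_b\le\tfrac12Y_{b-1}+C\rho\sqrt k+2D_b+D_{b-1}.
\]
Iterating, $Y_b\le C\rho\sqrt k+4\bar D_b$. By \eqref{eq:Y}, for every multiplier $\rho$ and every $b\le N$,
\begin{equation}\label{eq:tradeoff}
\sum_{t\in I_b}(r_t^\rho)^2\le C\big(\rho k+\bar D_b^2/\rho\big).
\end{equation}

\emph{The choice.} Let $\rho_b'$ be the least element of $\Dy$ that is at least $\bar D_b/\sqrt k$, and let $\rho_b=\min\{\rho'_b,s^2\}$. Then $\rho_b\le2(1+\bar D_b/\sqrt k)$. We claim that
\[
\sum_{t\in I_b}(r_t^{\rho_b})^2\le C(k+\sqrt k\,\bar D_b).
\]
If $\rho_b=\rho_b'$, this follows from \eqref{eq:tradeoff}. Otherwise $\bar D_b/\sqrt k>s^2\ge|I_b|$, and the trivial bound $4W^2|I_b|$ suffices.

By the definition of $Z_{b,\rho}$,
\[
\Big|\sum_{t\in I_b}\epsilon_tr_t^{\rho_b}\Big|\le\frac\kappa2\Big(\frac12\sum_{t\in I_b}(r_t^{\rho_b})^2+\rho_b+Z_b\Big),
\]
and $Z_b\le\sqrt k\,\bar D_b$. So the $b$-th summand in the lemma is at most $C(k+\sqrt k\,\bar D_b)$. Finally, $\sum_b\bar D_b\le2\sum_bD_b$.
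\end{proof}

\begin{lemma}[Aggregation]\label{lem:agg}
On every sample path, and for every choice of multipliers $\rho_1,\dots,\rho_N$,
\begin{equation}\label{eq:agg}
\frac\kappa4\sum_{t\in I}r_t^2\le B\sum_{t\in I}(r'_t)^2+\sum_{t\in I}\epsilon_t(r_t'-r_t)+\frac\Gamma\alpha,
\end{equation}
where $r_t'=r_t^{\rho_b}$ for $t\in I_b$ and $\Gamma=\log(4sL)+\sum_b\rho_b$. The same inequality holds with $I=[1,T]$, $r'_t=-u_t$ and $\Gamma=\log2$.
\end{lemma}

\begin{proof}
The initial weights sum to at most one. Step 1 of the policy preserves the total. So does step 3, because $\hth_t$ is the weighted average of the active estimates. Hence no weight ever exceeds one.

Let $\zeta_t=\alpha\,\xi_t(\ip{x_t}{\hth_t})(r_t-r'_t)\in[-\frac12,\frac12]$. At the start of block $b$, multiplier $\rho_b$ receives at least a fraction $1/(2\rho_b)\ge e^{-\rho_b}$ of the tracker's weight. Its weight is then multiplied by $1+\zeta_t$ for each $t\in I_b$. Chaining the blocks gives $e^{-\Gamma}\prod_{t\in I}(1+\zeta_t)\le1$. For the null estimate this inequality is immediate.

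Since $\log(1+\zeta)\ge\zeta-\zeta^2$ on $[-\frac12,\frac12]$, we get $\sum_{t\in I}(\zeta_t-\zeta_t^2)\le\Gamma$. By \eqref{eq:xi}, for some $a\in[\kappa,B]$,
\begin{align*}
\frac{\zeta_t-\zeta_t^2}\alpha&\ge(ar_t+\epsilon_t)(r_t-r_t')-\alpha(r_t-r_t')^2\\
&\ge\Big(\frac a2-2\alpha\Big)r_t^2-\Big(\frac a2+2\alpha\Big)(r_t')^2+\epsilon_t(r_t-r_t').
\end{align*}
Sum over $t$ and use $\alpha\le\kappa/8$.
\end{proof}

We can now prove Lemma~\ref{lem:PE}. Since $r_t$ and $u_t$ are $\cF_t$-measurable, $\E[\epsilon_tr_t]=\E[\epsilon_tu_t]=0$. Part (ii) follows by taking expectations in \eqref{eq:agg} for the null estimate.

For part (i), insert the multipliers of Lemma~\ref{lem:mult} into \eqref{eq:agg}. They may depend on the whole sample path, which is harmless because both lemmas hold path by path. With Lemma~\ref{lem:blocks}, we get
\[
\frac\kappa4\sum_{t\in I}r_t^2+\sum_{t\in I}\epsilon_tr_t\le C\Big(N_0k+V\sqrt{kL}+\sum_{b\le N_0}Z_b+\log(4sL)\Big).
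\]
Take expectations. As $N_0$ is deterministic, Lemma~\ref{lem:noise} gives, for every $L\in\Dy$ with $L\le s^2$,
\begin{equation}\label{eq:oracle}
\E\sum_{t\in I}r_t^2\le C\Big(\frac nL+V\sqrt{kL}+k\log\frac{eL}k+\log s\Big).
\end{equation}

It remains to choose $L$. Write $\Psi=\Psi(n,d,V)$. If $\Psi\ge n$, the bound $r_t^2\le4W^2$ suffices. Otherwise take $L\in\Dy$ with $n/(2\Psi)<L\le n/\Psi$. By \eqref{eq:S}, $L<2n<2s^2$, so $L\le s^2$. We bound the first three terms of \eqref{eq:oracle}.
\begin{itemize}
\item By construction, $n/L<2\Psi$.
\item We have $V\sqrt{kL}\le\min\{V\sqrt{dn/\Psi},\,Vn/\Psi\}$. As $\Psi<n$, either $\Psi^3\ge dnV^2$ or $\Psi^2\ge nV$. In both cases $V\sqrt{kL}\le\Psi$.
\item If $d\ge\sqrt n$, then $\Psi\ge S(n)\ge\sqrt n\log2$, so $k\log(eL/k)\le L\le n/\Psi\le C\Psi$. If $d<\sqrt n$, then $\Psi\ge S(n)\ge d\log2$. For $L\le d$ the term equals $L\le C\Psi$. For $L>d$ it equals $d\log(eL/d)\le d\log(4n/d^2)\le4S(n)$.
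\end{itemize}
This proves part (i).\qed

\subsection{Proof of Lemma~\ref{lem:cycle}}\label{sec:cycle}

Let $R$ be the expected regret in the cycle. We show that $R$ bounds both the information that the firm gains and its final estimation error. These two cannot both be small.

Include the firm's random seed in its initial information. Let $\cH_t$ consist of this information and $(i_\tau,y_\tau)_{\tau\le t}$, and let $\cG_t=(\cH_{t-1},i_t)$. The price $p_t$ is a function of $\cG_t$. Put $\Delta_t=\E[\Delta(p_t;u_t)\mid\cG_t]$, and let $\iota_t$ be the mutual information of $\vartheta$ and $y_t$ under their conditional law given $\cG_t$. We claim that
\begin{equation}\label{eq:info}
\Var(u_t\mid\cG_t)\le C\Delta_t,\qquad\iota_t\le C\Delta_t .
\end{equation}

{\bf Case 1:} $p_t>\bar p+1$. Then $\Delta_t\ge c$ by \eqref{eq:gap}, while the variance is at most $W^2$ and $\iota_t\le\log2$.

{\bf Case 2:} $p_t\le\bar p+1$. Write a variance as half the mean squared difference of two independent copies. Then \eqref{eq:resp}, \eqref{eq:gap} and $|p_t-g(u_t)|\le\bar p+1$ give
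\[
c_0^2\Var(u_t\mid\cG_t)\le\Var(g(u_t)\mid\cG_t)\le\E[(g(u_t)-p_t)^2\mid\cG_t]\le C\Delta_t .
\]
The sale probability $q=1-F(p_t-u_t)$ lies in $[c,1-c]$ and is a $C$-Lipschitz function of $u_t$. Let $\bar q=\E[q\mid\cG_t]$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence,
\[
\iota_t\le\frac{\Var(q\mid\cG_t)}{\bar q(1-\bar q)}\le C\Var(u_t\mid\cG_t).
\]
This proves \eqref{eq:info}.

The index $i_t$ is independent of $(\vartheta,\cH_{t-1})$. So the chain rule bounds the total mutual information:
\[
\mathcal I(\vartheta;\cH_n)=\sum_{t=1}^n\E\iota_t\le CR .
\]
For the same reason,
\[
\E\Var(u_t\mid\cG_t)=\frac1k\sum_{i=1}^k\E\Var(\vartheta_i\mid\cH_{t-1})\ge\frac1k\sum_{i=1}^k\E\Var(\vartheta_i\mid\cH_n)\equiv\sigma^2 .
\]
Summing over $t$ gives $n\sigma^2\le CR$.

The differential entropy of $\vartheta$ is at least $k\log(c_0a)$. Its conditional entropy given $\cH_n$ is at most $\frac k2\log(2\pi e\sigma^2)$, by the Gaussian maximum entropy bound and Jensen's inequality. Since the mutual information is finite, $\sigma$ and hence $R$ are positive, and
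\[
CR\ge\mathcal I(\vartheta;\cH_n)\ge\frac k2\log\frac{c\,na^2}R .
\]
With $y=R/k$, this reads $ye^{Cy}\ge c\,na^2/k$. Hence
\[
e^{(C+1)y}\ge(1+y)e^{Cy}\ge1+c\,na^2/k .
\]
The lemma follows, because $\log(1+cz)\ge\min\{c,1\}\log(1+z)$ for $z\ge0$.\qed

\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

The statements on $f$ and $g$ are known \cite{DKW17,JN19}; we include the short arguments. By Assumption~\ref{ass:F}, $0<F<1$, the ratio $f/F$ is nonincreasing, and $\lambda=f/(1-F)$ is nondecreasing. So for $a<b$,
\[
f(a)\,\frac{1-F(b)}{1-F(a)}\le f(b)\le f(a)\,\frac{F(b)}{F(a)} .
\]
If $f(a)=0$, then $F$ would be constant to the right of $a$. Hence $f>0$. The finite concave functions $\log F$ and $\log(1-F)$ are locally Lipschitz. By the display, so is $\log f$, and therefore so is $f$.

Next, $\partial_ph(p;u)=(1-F(p-u))(1-p\lambda(p-u))$. The map $p\mapsto p\lambda(p-u)$ is continuous and increases strictly from $0$ to $\infty$ on $p\ge0$. Thus $g(u)$ is the unique solution of
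\begin{equation}\label{eq:foc}
p\,\lambda(p-u)=1,
\end{equation}
and $h(\cdot\,;u)$ decreases beyond it. Let $u'>u$. Then $p\lambda(p-u')$ is at most one at $p=g(u)$ and exceeds one at $p=g(u)+u'-u$. Hence $0\le g(u')-g(u)\le u'-u$.

On $[0,\bar p]$, the derivative $\partial_ph(\cdot\,;u)$ is Lipschitz, uniformly in $|u|\le W$, and it vanishes at $g(u)$. So $\Delta(g(u');u)\le C(g(u')-g(u))^2\le C(u'-u)^2$.

Finally, $\log h(p;u)=\log p+\log(1-F(p-u))$ is strongly concave on $(0,\bar p+1]$, with modulus $(\bar p+1)^{-2}$. Together with monotonicity beyond $g(u)$, this gives, for all $p\ge0$,
\[
h(p;u)\le h(g(u);u)\exp\Big(-\frac{\min\{1,(p-g(u))^2\}}{2(\bar p+1)^2}\Big).
\]
Since $h(g(u);u)\ge h(1;u)\ge1-F(1+W)>0$, the second inequality in \eqref{eq:gap} follows.\qed

\section{Proof of Lemma~\ref{lem:resp}}\label{app:resp}

For $m\ge1$, consider the closed set
\[
E^{(m)}=\big\{u\in[-W,W]:\ |g(u')-g(u)|\ge|u'-u|/m\ \text{ for all }u'\in[-W,W]\big\}.
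\]
Suppose that $g$ is not constant on $[-W,W]$. Being Lipschitz and nondecreasing, it has a positive derivative on a subset of $(-W,W)$ of positive measure. Each point $u$ of this subset lies in some $E^{(m)}$: the derivative handles $u'$ near $u$, and monotonicity handles the rest. So some $E=E^{(m)}$ has positive measure. Let $u_0\in(-W,W)$ be a Lebesgue density point of $E$. Then $|E_a|\ge a$ for all $a$ up to some $a_0\in(0,1]$, and hence $|E_a|\ge a_0a$ for all $a\le1$. This proves the first claim.

For the second, let $\lambda_0>0$ bound the difference quotients of $\lambda$ from below near $g(0)$. Take $u<u'$ near $0$, and put $\gamma=g(u')-g(u)\in[0,u'-u]$. By \eqref{eq:foc},
\[
\frac\gamma{g(u)g(u')}=\lambda(g(u)-u)-\lambda(g(u')-u')\ge\lambda_0\,(u'-u-\gamma).
\]
Thus $\gamma\ge c(u'-u)$, and we may take $E$ to be a small interval around $0$.\qed

\end{document}
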